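\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title{Inherent graphs are combs or lobsters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurvich, Krnc, Milani\v{c}, and Vyalyi extended avoidability from induced paths to two-rooted graphs, and proved that every connected inherent two-rooted graph is a subcubic tree.
This leaves exponentially many candidates of order $n$.
We reduce their number to $O(n^3)$, and to $O(n)$ if the roots are not adjacent: only certain combs and lobsters remain.
We then use quadratic and Hermitian forms to exclude many of these, including $11/18$ of all paths having an endpoint as a root.
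This settles seven small cases left open by those authors and gives the first non-inherent combs of type~III.
A complete classification remains open.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Dirac's theorem~\cite{Dirac} on simplicial vertices in chordal graphs was extended to all graphs by Ohtsuki, Cheung, and Fujisawa~\cite{OCF}, and from vertices to paths by Chv\'atal, Rusu, and Sritharan~\cite{CRS}.
Beisegel et al.~\cite{BCGMS} conjectured a statement containing both extensions: a graph with an induced $k$-vertex path has one that is \emph{avoidable}, meaning that whenever it is prolonged at both ends to an induced path, the result lies on an induced cycle.
Bonamy et al.~\cite{BDHT} proved this and asked whether structures other than paths behave in the same way.

Gurvich, Krnc, Milani\v{c}, and Vyalyi~\cite{GKMV} made the question precise by introducing \emph{inherent} two-rooted graphs.
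Their main theorem says that a connected inherent graph is a subcubic tree with suitably placed roots.
They also excluded several families of such trees, and conjectured that the two-edge path with adjacent roots is inherent.
Their recent paper~\cite{NNI} on the non-induced analogue records the state of the induced problem: the same general necessary condition, and no connected examples other than paths rooted at their endpoints.

\subsection{Our approach}

To prove that a graph is not inherent, one needs a finite host graph in which every copy can be extended in a way that cannot be closed.
The pendant extension method of~\cite{GKMV} adds leaves wherever they are needed; see~\cite{GKV} for a further study of this process, in particular on caterpillars.
The method fails when the new leaves keep creating new copies.
For particular families, this is prevented in~\cite{GKMV,NNI} by adding short paths that close cycles.

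We turn that idea into a general method by building hosts that contain no new centers of large induced spiders.
Such a host pins every copy to the same place, and it suffices to examine the copies locally.
For combs and paths pinning is unavailable, and we use other hosts, mainly non-orthogonality graphs over $\F_2$ and $\F_4$.
In the latter, Witt's theorem makes all copies equivalent.

\subsection{Two-rooted graphs and inherence}

The following notions are from~\cite{GKMV}.
A \emph{two-rooted graph} $(H,s,t)$ is a graph with two distinguished, possibly equal, vertices, named so that $d_H(s)\le d_H(t)$.
An \emph{embedding} of $H$ in $G$ is an isomorphism onto an induced subgraph $H^*$ of $G$, called a \emph{copy}.
We write $v^*$ for the image of $v$.
A \emph{pendant} at $v^*$ is a vertex outside $H^*$ whose only neighbor in $H^*$ is $v^*$.
An \emph{extension} of the copy consists of distinct non-adjacent pendants $s'$ at $s^*$ and $t'$ at $t^*$.
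It is \emph{closable} if some $s',t'$-path has all its internal vertices outside the closed neighborhood $N[H^*]$.
A copy is \emph{avoidable} if all its extensions are closable.

A finite graph \emph{confines} $(H,s,t)$ if it contains a copy but no avoidable copy.
If no graph confines it, $(H,s,t)$ is \emph{inherent}.

The \emph{comb} $F(p,q,r)$ consists of a path $(a_1,\dots,a_{p+q+r})$ and a leaf $b_i$ attached to $a_i$ for each $p<i\le p+q$.
We assume that $p\ge1$, and that $r\ge1$ if $q\ge1$.
The two-rooted combs of \emph{types I, II, and III} are
\begin{gather*}
T_1(p,q,r)=(F(p,q,r),a_1,a_p),\qquad T_2(p,q)=(F(p,q,p),a_1,a_{p+q+1}),\\
T_3(p,q)=(F(p,q,p+1),a_1,a_{p+q+1}).
\end{gather*}
We will use the following results.

\begin{thm}[\cite{GKMV}]\label{th:known}\leavevmode
\begin{enumerate}[(a)]
\item If $(H,s,t)$ is connected and inherent, then either $H$ is a path with endpoint $s$, or $H$ is a tree of maximum degree $3$ in which $s$ is a leaf and either $t=s$ or $d_H(t)=2$.
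\item $T_2(p,q)$ is not inherent for $p,q\ge1$.
\item The paths $T_1(1,0,r)$ with $r\ge1$ and $T_1(p,0,1)$ with $p\ge3$ are not inherent.
\end{enumerate}
\end{thm}

\subsection{Results}

A tree is a \emph{caterpillar} if it has a path within distance $1$ of every vertex, and a \emph{lobster} if it has a path within distance $2$ of every vertex.

\begin{defn}
A two-rooted graph $(H,s,t)$ is a \emph{tapering lobster} if $H$ is a subcubic lobster with a longest path $(a_1,\dots,a_\ell)$ such that $s=a_1$, $t=a_2$, and
\[f(4)\ge f(5)\ge\dots\ge f(\ell-3).\]
Here $f(i)\in\{0,1,2,3\}$ is the order of the \emph{side branch} at $a_i$, that is, of the component of $H-a_i$ missing the path; $f(i)=0$ if there is none.
\end{defn}

Our main result strengthens Theorem~\ref{th:known}(a).

\begin{thm}\label{th:main}
Every connected inherent two-rooted graph is one of the following:
\begin{enumerate}[(a)]
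\item a comb $T_1(p,q,r)$ with $q\le4$, or $p\le2$, or $r=2$;
\item a comb $T_3(p,q)$ with $q\le4$ or $p\le2$;
\item a tapering lobster.
\end{enumerate}
In particular, there are $O(n^3)$ connected inherent two-rooted graphs of order $n$, and only $O(n)$ of them have non-adjacent roots.
\end{thm}

Two further theorems exclude many members of these families.
In counting matchings we include the empty one.

\begin{thm}\label{th:matchings}
Let $H$ be a tree and $P$ its $s,t$-path.
If $H$ has an odd number of matchings and $H-V(P)$ has an even number, then $(H,s,t)$ is not inherent.
\end{thm}

\begin{thm}\label{th:paths}
Let $r\ge1$. Then $T_1(p,q,r)$ is not inherent in each of the following cases:
\begin{enumerate}[(i)]
\item $q=0$, $p+r$ is even, and $r\not\equiv0\pmod4$;
\item $q=0$, $p+r\equiv1\pmod4$, and $r$ is odd;
\item $q=0$, $p+r\not\equiv2\pmod3$, and $r\equiv2\pmod3$;
\item $q\ge1$, $p$ is even, and $r$ is even or equal to $1$.
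\end{enumerate}
\end{thm}

Cases (i)--(iii) cover $88$ of the $144$ residue classes of $(p,r)$ modulo $12$, a proportion of $11/18$.
The paths $T_1(p,0,r)$ excluded in~\cite{GKMV} are those of Theorem~\ref{th:known}(c) and three more.

Among the small cases listed as open in~\cite{GKMV}, Theorem~\ref{th:paths} excludes $T_1(4,0,2)$, $T_1(5,0,2)$, $T_1(2,0,5)$, and $T_1(4,1,1)$.
Theorem~\ref{th:matchings} excludes $T_1(1,1,3)$, $T_1(2,1,3)$, and $T_1(1,2,2)$, for which the two numbers of matchings are $(11,8)$, $(19,8)$, and $(17,12)$.
The possibility that all combs of type III are inherent was also raised in~\cite{GKMV}.
Theorem~\ref{th:main} refutes it, and so does $T_3(2,1)$, with numbers $(19,2)$.

We do not obtain a full classification. In particular, the conjecture on the two-edge path remains open.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} collects terminology and two consequences of the pendant extension method.
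Section~\ref{sec:pinning} reduces the problem to caterpillars and lobsters, and Section~\ref{sec:spines} completes the proof of Theorem~\ref{th:main}.
Theorems~\ref{th:matchings} and~\ref{th:paths} are proved in Section~\ref{sec:geometry}.
Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

In a subcubic tree, a \emph{branch vertex} is a vertex of degree $3$.
A \emph{branch at} $v$ is a component left by deleting $v$, and its \emph{depth} is the largest distance from $v$ to one of its vertices.
The \emph{center} of a tree is the midpoint of a longest path. It may be the midpoint of an edge, so distances from it may be half-integers.

A vertex of a graph is \emph{$j$-heavy} if it is the center of an induced spider with three legs of length $j$.
In a tree, this means that it has three branches of depth at least $j$.
A tree is a caterpillar if and only if it has no $2$-heavy vertex, and a lobster if and only if it has no $3$-heavy vertex.

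An extension is not closable if a vertex of the copy separates $s'$ from $t'$.
It is also not closable if $s'$ or $t'$ is \emph{trapped}, that is, has all its neighbors in $N[H^*]$.

From now until the end of Section~\ref{sec:spines}, $H$ is a tree of maximum degree $3$, $s$ is a leaf, and either $t=s$ or $d_H(t)=2$.
A subcubic tree $T$ containing $H$ is \emph{saturated} if $d_T(s^*)\ge2$ and $d_T(t^*)=3$ for every embedding.
A saturated tree confines $(H,s,t)$.

\begin{lem}\label{lem:basic}
Suppose that $(H,s,t)$ is inherent.
\begin{enumerate}[(i)]
\item The vertex $s$ is an endpoint of a longest path of $H$.
\item If $s\ne t$ and $s$ is adjacent to a branch vertex, then $t$ is adjacent to a leaf.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $T=H$. While $T$ is not saturated, attach a leaf to an image of $s$ or $t$ whose degree is too small.
The tree stays subcubic, so it suffices to show that its radius stays bounded if (i) or (ii) fails.
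Let $H$ have center $c$ and diameter $2\rho$.
If all of $T$ lies within distance $\rho+\delta$ of $c$, then the center of every copy lies within distance $\delta$ of $c$.

If (i) fails, both roots are within distance $\rho-1$ of $c$.
By induction, every copy has center $c$ and every new leaf is within distance $\rho$ of $c$.

If (ii) fails, $t$ is within distance $\rho-2$ of $c$.
We claim that all vertices remain within distance $\rho+1$ of $c$, and all branch vertices within distance $\rho-1$.
While this holds, $t^*$ is within distance $\rho-1$ of $c$.
Also $s^*$, being adjacent to a branch vertex, is within distance $\rho$.
So the next step preserves the claim.
\end{proof}

\section{The method of pinning}\label{sec:pinning}

Fix $j\in\{2,3\}$ and suppose that $H$ has a $j$-heavy vertex.
Let $K$ be the smallest subtree containing all $j$-heavy vertices, and let $o$ be the center of $K$.
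The \emph{level} of a vertex is its distance from $o$.
Its \emph{children} are its neighbors of higher level; descendants, siblings, and the \emph{subtree of} a vertex are defined accordingly.

Every vertex of $K$ has at least two branches of depth at least $j$.
At a vertex outside $K$, the branch containing $K$ has depth at least $j$, so at most one other branch does.

\begin{lem}\label{lem:pin}
Let $G$ contain $H$ as an induced subgraph.
Suppose that $G$ and $H$ have the same $j$-heavy vertices and that the edges of $K$ are bridges of $G$.
Then every embedding of $H$ in $G$ maps $K$ onto $K$, and the distance from $o$ to $v^*$ within $H^*$ equals the level of $v$.
\end{lem}

\begin{proof}
The embedding maps $j$-heavy vertices to $j$-heavy vertices, so it permutes them.
The paths of $G$ between these vertices are unique.
Hence the embedding restricts to an automorphism of $K$, which fixes $o$.
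\end{proof}

\subsection{Non-adjacent roots}

Equal roots count as non-adjacent.

\begin{prop}\label{prop:nonadjacent}
If $(H,s,t)$ is inherent and its roots are not adjacent, then $H$ is a caterpillar.
\end{prop}

\begin{proof}
Suppose not, and take $j=2$.
Every vertex outside $K$ has at most one child that is not a leaf.
Let $\sigma$ and $\tau$ be the levels of $s$ and $t$, and let $u$ be the neighbor of $s$.
By Lemma~\ref{lem:basic}(i), $u$ has only one non-leaf neighbor. So $u\notin K$ and all children of $u$ are leaves.
Call the vertices of $H-K$ of level $\sigma-1$ \emph{gates}, and call a gate \emph{deep} if it has a descendant of level $\sigma+2$.

\medskip\noindent\textbf{Case 1: $t$ is a deep gate.}
Then $t$ is not adjacent to a leaf, so $u$ has only one child by Lemma~\ref{lem:basic}(ii).
Form a tree $T$ by attaching a leaf to every deep gate of degree $2$, and to every leaf that is the only child of a gate.
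No vertex becomes $2$-heavy, so Lemma~\ref{lem:pin} applies.

No new vertex has level $\sigma-1$ or $\sigma+2$.
Hence an embedding permutes the deep gates, and therefore also the other gates.
The latter received no new children, so their children are permuted as well.
It follows that $s^*$ is the only child of a gate, and $d_T(s^*)\ge2$.
Since $t^*$ is a deep gate, $d_T(t^*)=3$.
Thus $T$ is saturated, a contradiction.

\medskip\noindent\textbf{Case 2: $t$ is not a deep gate.}
Construct $G$ in three steps.
\begin{enumerate}
\item If $s\ne t$, attach a leaf to every vertex of degree $2$ and level $\tau$.
\item Attach leaves to every child of a gate until it has two children. Call the resulting tree $T$.
\item For every gate with two children $v_1,v_2$, join each child of $v_1$ to each child of $v_2$. Call these edges \emph{cross edges}.
\end{enumerate}

We first check that no vertex becomes $2$-heavy.
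A $2$-heavy vertex has three non-leaf neighbors, and the only vertices that cease to be leaves are children of gates.
So we need only consider gates and their descendants.
If a gate has one child, each of these vertices has at most two non-leaf neighbors.

Let $g$ be a gate with children $v_1,v_2$, where $v_1$ was a leaf before step~2.
Let $x,x'$ be the children of $v_1$ and $y,y'$ those of $v_2$, where $y'$ has no children.
Then $N(x)=N(x')$ and $N(y')\subseteq N(y)$.
So two legs of an induced spider cannot start at $x$ and $x'$, or at $y$ and $y'$.
This rules out the vertices $v_1,v_2,x,x',y'$, all of degree $3$.
It remains to consider $g$, $y$, and the descendants of $y$.
\begin{itemize}
\item At $g$, the legs through $v_1$ and $v_2$ would have adjacent ends.
\item At $y$, at most one leg starts at a child, so two legs start at $v_2$ and, say, $x$. Neither can continue to $y'$. So they continue to $g$ and $v_1$, which are adjacent.
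\item A descendant of $y$ has at most two non-leaf neighbors.
\end{itemize}

Every cycle of $G$ lies within a gate and its descendants, so Lemma~\ref{lem:pin} applies.
Consider any embedding.
Cross edges join vertices of level $\sigma+1$, so the embedding preserves levels up to $\sigma+1$.
Hence $u^*$ is a gate, and its only descendants in $H^*$ are $s^*$ and possibly the sibling of $s^*$.
Both children of $s^*$ are therefore pendants.

If $\tau\ge\sigma$, no vertex of level $\sigma$ was added.
Then $H^*$ contains all vertices of level $\sigma$ and their parents.
It contains no cross edge, since one would complete a $5$-cycle. So $H^*$ is a subtree of $T$.

If $s=t$, take the two children of $s^*$ as $s'$ and $t'$.
One of them has no children.
It is trapped, because the sibling of $s^*$, if there is one, lies in $H^*$.

Now let $s\ne t$, and let $s'$ be a child of $s^*$.
The vertex $t^*$ is neither $u^*$ nor one of its descendants.
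So $u^*$ separates $s'$ from any pendant at $t^*$, and it suffices to find such a pendant.
The vertex $t^*$ has level $\tau$ and, by steps 1 and 2, degree $3$ in $T$.
Let $t'$ be its child outside $H^*$, and suppose that $t'$ has another neighbor $w$ in $H^*$.

If $\tau<\sigma$, then $w$ is a child of $t'$, and $H^*$ reaches $w$ through a cross edge.
Then $t^*$ is a gate and $w$ is at distance at least $3$ from it in $H^*$. So $t$ is a deep gate, a contradiction.

If $\tau\ge\sigma$, then $w$ is not a child of $t'$, as $H^*$ is a subtree of $T$.
So $t'w$ is a cross edge.
But then $w$ is also joined by a cross edge to the child of $t^*$ in $H^*$, again a contradiction.

Thus $G$ confines $(H,s,t)$.
\end{proof}

\subsection{Adjacent roots}

For adjacent roots we pin the $3$-heavy vertices, using the following gadgets.

\begin{lem}\label{lem:gadget}
Let $R$ be a subcubic tree of depth $2$ whose root has at most two children, one of which, $t$, has exactly one child $s$.
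There is a rooted graph $\Gamma$ with the following properties.
\begin{enumerate}[(i)]
\item $R$ embeds in $\Gamma$, root to root, and every such copy has an extension in $\Gamma$ with $s'$ trapped.
\item If $\Gamma$ is attached to another graph by a single edge at its root, no vertex of $\Gamma$ is $3$-heavy.
\end{enumerate}
\end{lem}

\begin{proof}
In each case $\Gamma$ has a root $g$ with two neighbors $v_1,v_2$.

\emph{The root of $R$ has no second child, or that child is a leaf.}
Attach two paths of length $2$ to $v_1$. Both properties are immediate.

In the other two cases, give each $v_i$ two children $w_{i1},w_{i2}$. Write $\bar a=3-a$.

\emph{The second child has two children.}
Give each $w_{ia}$ a child $y_{ia}$, and join every $y_{1a}$ to every $y_{2b}$.
Up to symmetry, the copy consists of $g,v_1,v_2,w_{21},w_{22}$, and $s^*=w_{11}$.
Take $s'=y_{11}$ and $t'=w_{12}$.

For (ii), it suffices by symmetry to consider the centers $g$, $v_1$, and $y_{11}$.
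At $g$, the legs through $v_1$ and $v_2$ have adjacent ends.
At $v_1$, two legs contain $y_{11}$ and $y_{12}$, and each further neighbor of one is adjacent to the other.
At $y_{11}$, the legs through $y_{21}$ and $y_{22}$ must continue to $w_{21}$ and $w_{22}$, and then both to $v_2$.

\emph{The second child has one child.}
For $a,b\in\{1,2\}$, add a vertex $x_{ab}$ adjacent to $w_{1a}$, $w_{2b}$, and $x_{\bar a\bar b}$.
Then $\Gamma$ is the Petersen graph with one edge subdivided by $g$.
Up to symmetry, the copy is the path $(s^*=w_{11},v_1,g,v_2,w_{21})$.
Take $s'=x_{12}$ and $t'=w_{12}$.
The neighbors $w_{22}$ and $x_{21}$ of $s'$ are adjacent to $v_2$ and $w_{21}$, so $s'$ is trapped.

For (ii), there are four possible centers up to symmetry.
\begin{itemize}
\item At $g$, two legs end in $x_{a\bar b}$ and $x_{\bar ab}$ for some $a,b$. These are adjacent.
\item At $v_1$, two legs begin with $w_{11},x_{1b}$ and $w_{12},x_{2b}$ for the same $b$. The first can continue only to $w_{2b}$ or $x_{2\bar b}$, and each has a neighbor on the second.
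\item At $w_{11}$, two legs begin either with $x_{11},w_{21}$ and $x_{12},w_{22}$, or with $x_{11},x_{22}$ and $x_{12},x_{21}$. In both cases, each continuation of the first has a neighbor on the second.
\item At $x_{11}$, the leg through $x_{22}$ continues, by symmetry, to $w_{12}$. Its next vertex is $v_1$ or $x_{21}$, and these are adjacent to $w_{11}$ and $w_{21}$, respectively.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:adjacent}
If $(H,s,t)$ is inherent and its roots are adjacent, then $H$ is a lobster.
\end{prop}

\begin{proof}
Suppose not, and take $j=3$.
Let $u$ be the neighbor of $t$ other than $s$.
By Lemma~\ref{lem:basic}(i), only one branch at $u$ has depth at least $3$.
So $u\notin K$, and the subtree $R$ of $u$ is as in Lemma~\ref{lem:gadget}. Let $\Gamma$ be its gadget.

Now call the vertices of $H-K$ at the level of $u$ \emph{gates}.
A gate is \emph{shallow} if its subtree has depth at most $1$.
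Any other gate is \emph{good} if its subtree embeds in $\Gamma$, root to root, and \emph{bad} otherwise.
Obtain $G$ by enlarging the subtree of every good gate to a copy of $\Gamma$.

No vertex in these copies of $\Gamma$ is $3$-heavy.
No other vertex becomes $3$-heavy either: a leg entering a copy of $\Gamma$ uses at most three of its vertices, and can be rerouted in the original subtree.

By Lemma~\ref{lem:pin}, every embedding permutes the gates, and maps the subtree of a gate into the part of $G$ hanging from its image.
A bad gate cannot be mapped to a shallow or good one, so the bad gates are permuted among themselves.
Hence $u^*$ is not bad. It is not shallow either, so it is good.
Lemma~\ref{lem:gadget}(i) now gives a non-closable extension. Thus $G$ confines $(H,s,t)$, a contradiction.
\end{proof}

\section{Caterpillars, lobsters, and combs}\label{sec:spines}

Intervals in this section consist of integers.

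\subsection{Caterpillars}

\begin{prop}\label{prop:caterpillar}
If $(H,s,t)$ is inherent and $H$ is a caterpillar, then $(H,s,t)$ is a comb of type I or III.
\end{prop}

\begin{proof}
Suppose not. By Theorem~\ref{th:known}(b), it is not of type II either.
Take a longest path $(a_1,\dots,a_\ell)$ with $a_1=s$, and let $t=a_k$.
Let $D\subseteq[2,\ell-1]$ be the set of indices of the branch vertices, and put $\alpha=\min D$ and $\gamma=\max D$.
If $D$ is an interval, then $H=F(p,q,r)$ with $p=\alpha-1$ and $r=\ell-\gamma$.
Listing the cases with $\ell\le4$ shows that only $(\ell,k,D)=(4,1,\{3\})$ is not of type I or III. In particular, $\ell\ge4$.

\medskip\noindent\textbf{An exceptional case.}
Let $(\ell,k,D)=(5,1,\{2,4\})$.
For each $g\in\{a_2,a_4\}$, with leaf neighbors $v_1,v_2$, attach new vertices $x,x'$ to $v_1$ and $y,y'$ to $v_2$, and join $x,x'$ to $y,y'$.
The resulting graph is subcubic. A copy has two branch vertices, at distance $2$.

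If one of them is $v_1$, then $x,x'$ are leaves of the copy and the other is $v_2$, which creates a cycle.
If one of them is $x$, then $y,y'$ are leaves of the copy and the other is $x'$ or $g$, which again creates a cycle.
By symmetry, the only copy is $H$ itself.
The two new neighbors of $s^*$ are trapped pendants, so this graph confines $(H,s,t)$.
We exclude this case from now on.

\medskip\noindent\textbf{A first host.}
Suppose that for some $\eps\in\{0,1\}$ the reflection $\pi(i)=\ell+\eps-i$ satisfies $\pi(D)\subseteq D\cup\{k\}$.
Fix such an $\eps$ and put $D^+=D\cup\{k,\pi(k)\}$, so that $\pi(D^+)=D^+$. Call this the \emph{symmetric case}.
Otherwise put $\eps=0$ and $D^+=D\cup\{k\}$.
Let $T_0$ be the path $(a_0,\dots,a_{\ell+\eps})$ with a leaf $b_i$ attached to $a_i$ for each $i\in D^+$.

An embedding of $H$ in $T_0$ maps non-leaves to non-leaves.
So it acts on the indices in $[2,\ell-1]$ by a translation or a reflection that takes $D$ into $D^+$.
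A reflection is possible only in the symmetric case, where we may compose it with $\pi$.
Thus we may assume that it is a translation by $0$, by $-1$, or, if $\eps=1$, by $+1$.
We show that it is the identity.

First suppose that $D^+=D\cup\{k\}$.
A translation by $-1$ forces $D$ to be an interval and $k=\alpha-1$, which is type I.
A translation by $+1$ forces $D$ to be an interval and $k=\gamma+1$.
The symmetry of $D^+$ then gives $\alpha+k=\ell+1$, so $r=p+1$, which is type III.

Otherwise we are in the symmetric case and $\pi(D)=D$.
A translation by $\pm1$ forces $\{k,\pi(k)\}=\{\alpha-1,\gamma+1\}$, and then $D$ is an interval.
If $k=\alpha-1$, this is type I.
If $k=\gamma+1$, then $r=p+1-\eps$, which is type II or III.

Hence, up to symmetry, $s^*\in\{a_1,b_2\}$, and $t^*=a_k$ when $k\ge2$.
If $2\notin D^+$, then $T_0$ is saturated.

\medskip\noindent\textbf{The case $2\in D^+$.}
Here $\ell\ge5$, since $D^+=\{1,3\}$ when $\ell=4$.
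Obtain $T$ from $T_0$ by attaching to $b_2$ as many leaves as are attached to $a_1$.
In the symmetric case, do the same at the other end.
An automorphism of $T$ now interchanges $a_1$ and $b_2$.

Suppose that both $a_1$ and $b_2$ are non-leaves of some copy.
Then the non-leaves of that copy are exactly $a_1,a_2,b_2$, so $\ell=5$. There are three possibilities.
\begin{itemize}
\item If $1\notin D^+$, then $D=\{3\}$ and $k\in\{2,4\}$, which is type I or II.
\item If $\pi(k)=1$, then $k=4$, $\eps=0$, and $D=\pi(D)=\{2,3\}$, which is type III.
\item If $k=1$, then $2\in D$, which is type I or the exceptional case.
\end{itemize}
All of these are excluded.
So an automorphism of $T$ moves any copy into $T_0$.
Since $d_T(b_2)=d_T(a_1)$, the tree $T$ is saturated, a contradiction.
\end{proof}

\subsection{Lobsters}

\begin{prop}\label{prop:lobster}
If $(H,s,t)$ is inherent, its roots are adjacent, and $H$ is a lobster, then it is a tapering lobster.
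\end{prop}

\begin{proof}
Take a longest path $(a_1=s,a_2=t,\dots,a_\ell)$.
Suppose that $f(i_0)<f(i_0+1)$ for some $i_0\in[4,\ell-4]$.
Let $\Phi$ be the rooted tree in which the root has two children, each child has two children, and each grandchild has one child.
Obtain $L$ from $H$ by enlarging the branch at $a_4$ containing $a_3$ to a copy of $\Phi$ rooted at $a_3$.

The vertices having two branches of depth at least $3$ are $a_4,\dots,a_{\ell-3}$ in $H$, and $a_3,\dots,a_{\ell-3}$ in $L$.
So an embedding maps $a_i$ to $a_{\varphi(i)}$ for $i\in[4,\ell-3]$, where $\varphi$ is a translation or a reflection.
If $\varphi(i)\ge4$, it maps the side branch at $a_i$ into that at $a_{\varphi(i)}$, so $f(i)\le f(\varphi(i))$.

The choice of $i_0$ rules out the translation by $-1$.
If $\varphi$ is the identity, then $t^*$ is a child and $s^*$ a grandchild of the root of $\Phi$, so they have degrees $3$ and $2$.
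Since $L$ is not saturated, some embedding induces a reflection $\pi(i)=\ell+\eps-i$ with $\eps\in\{0,1\}$.
Then $f(i)=f(\pi(i))$ on $[4,\pi(4)]$, and the branch at $a_{\pi(4)}$ containing $a_{\pi(3)}$ embeds in $\Phi$.

Enlarge this branch to $\Phi$ as well.
The resulting tree $L'$ has an automorphism inducing $\pi$.
Up to this automorphism, every embedding in $L'$ induces a translation by $0$, by $-1$, or, if $\eps=1$, by $+1$.
As before, $-1$ is impossible.
The translation by $+1$ would make $f$ both non-decreasing and symmetric on $[4,\ell-3]$, hence constant.
So only the identity occurs, and $L'$ is saturated, a contradiction.
\end{proof}

\subsection{Combs with many teeth}

\begin{prop}\label{prop:ring}
Let $p\ge3$ and $q\ge5$.
Then $T_3(p,q)$ is not inherent, and neither is $T_1(p,q,r)$ for $r\ne2$.
\end{prop}

\begin{proof}
Let $H$ be the underlying comb and put $m=10|V(H)|$.
The graph $G$ consists of a cycle with vertices $a_i$, $i\in\mathbb Z_m$, and a \emph{tooth} $b_i$ adjacent to each $a_i$.
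Teeth $b_i$ and $b_j$ are adjacent when the cyclic distance between $i$ and $j$ exceeds $q$.
Then $G$ contains $H$.

Any two common non-neighbors of two adjacent teeth, among the teeth, are non-adjacent.
So the teeth do not induce a $5$-vertex path.

Consider a copy. Its $q$ branch vertices form a path $S$, and we claim that $S$ contains no tooth.
A tooth in $S$ is adjacent to at least two teeth of the copy.
Three consecutive teeth of $S$ would therefore give an induced $5$-vertex path of teeth.
So if $S$ contains a tooth, then, as $q\ge5$, it contains up to reflection three consecutive vertices $b_i,a_i,a_{i+1}$.
Then $b_{i+1}$ is in the copy.
The two teeth of the copy adjacent to $b_i$ are both non-adjacent to $b_{i+1}$, as the copy has no cycle.
But $b_{i+q+1}$ is the only such tooth. This proves the claim.

We may thus assume that $S=(a_1,\dots,a_q)$.
The copy contains
\[A=\{a_0,\dots,a_{q+1},b_1,\dots,b_q\},\]
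and $b_2$ and $b_{q-1}$ are leaves of it.
So the only other teeth it can contain are $b_{-1},b_0,b_{q+1},b_{q+2}$.
Each of these has a neighbor in $A$, and so does $a_{q+2}$.

Let $(h_1,h_2,h_3,\dots)$ be a branch of the copy at $a_1$, disjoint from $S$, with at least three vertices.
For $i\ge3$, the vertex $h_i$ has no neighbor in $A$, so it lies on the cycle and differs from $a_0$ and $a_{q+2}$.
If $h_2$ were a tooth, it would be $b_0$ or $b_{q+2}$, and then $h_3$ would be $a_0$ or $a_{q+2}$.
So the branch runs along the cycle. The same holds at $a_q$.

Since $p\ge3$ and $r\ne2$, where $r=p+1$ for type III, the vertex set of the copy is, up to reflection,
\[\{a_{1-p},\dots,a_{q+r},b_1,\dots,b_q\},\]
with $s^*=a_{1-p}$ and $t^*\in\{a_0,a_{q+1}\}$.
Take $s'=a_{-p}$, and let $t'$ be the tooth at $t^*$.
Every tooth adjacent to $b_0$ is either $b_{q+1}$ or a neighbor of $b_1$, so $b_0$ is trapped.
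Symmetrically, $b_{q+1}$ is trapped.
Hence $G$ confines the comb.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Apply Theorem~\ref{th:known}(a).
A path with endpoint $s$ is a comb $T_1(p,0,r)$.
For the other trees, Propositions~\ref{prop:nonadjacent} and~\ref{prop:adjacent} leave only caterpillars and lobsters with adjacent roots.
Caterpillars satisfy (a) or (b) by Propositions~\ref{prop:caterpillar} and~\ref{prop:ring}.
Lobsters with adjacent roots satisfy (c) by Proposition~\ref{prop:lobster}.

For a given order, the combs in (a) and (b) have at most one free parameter.
Up to boundedly many choices at its ends, a tapering lobster is determined by how often $f$ takes each of its four values.
The order fixes one of these four numbers. This gives the stated bounds.\qed

\section{Confinement by finite geometries}\label{sec:geometry}

We use Witt's theorem~\cite[Chapter~7]{Taylor}: if $V$ carries a non-degenerate Hermitian form, or a quadratic form whose polar form is non-degenerate, then every linear isometry between two subspaces extends to an isometry of $V$.

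In each construction below, the vertices of $H$ are linearly independent vectors and form the \emph{standard copy}.
We write $Z$ for the set of vertices of the host outside the closed neighborhood of this copy.

\subsection{Hermitian forms and the proof of Theorem~\ref{th:matchings}}

Let $M=I+A$ over $\F_2$, where $A$ is the adjacency matrix of $H$.
For a forest, the non-zero terms in the expansion of $\det(I+A)$ correspond to matchings.
So $\det M=1$.
Since $P$ is the only $s,t$-path, the cofactor expansion also gives
\[(M^{-1})_{st}=\det M[H-V(P)]=0.\]

Let $V$ be the space over $\F_4$ with basis $V(H)\cup\{e_1,e_2\}$.
Equip it with the Hermitian form that has Gram matrix $M$ on $V(H)$, and for which $e_1,e_2$ are orthonormal and orthogonal to $V(H)$.
The vertices of $G$ are the one-dimensional subspaces spanned by vectors $x$ with $\langle x,x\rangle=1$.
Two vertices are adjacent when they are not orthogonal.

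Every non-zero scalar has norm $1$.
Since $H$ is a tree, the vectors representing any copy can be rescaled, one at a time, to have Gram matrix $M$.
By Witt's theorem, every copy is the image of the standard one under an automorphism of $G$.
For the standard copy, $Z$ consists of the two non-adjacent vertices spanned by $e_1$ and $e_2$.

For $v\in V(H)$, put $x_v=\sum_w(M^{-1})_{vw}\,w$.
This vector is orthogonal to every vertex of $H$ except $v$, and $\langle x_s,x_t\rangle=(M^{-1})_{st}=0$.
Let $s'$ be whichever of $x_s$ and $x_s+e_1$ has norm $1$, and let $t'$ be whichever of $x_t$ and $x_t+e_2$ has norm $1$.

Neither spans a vertex of $H$, because each vertex of $H$ is non-orthogonal to itself and to a neighbor.
So $s'$ and $t'$ are pendants. They are orthogonal, and hence distinct and non-adjacent.
Within $Z$, the vertex $s'$ can be adjacent only to $e_1$, and $t'$ only to $e_2$.
Thus the extension is not closable.\qed

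\subsection{Quadratic forms and the proof of Theorem~\ref{th:paths}}

The number of matchings of an $n$-vertex path is even exactly when $n\equiv2\pmod3$.
So (iii) follows from Theorem~\ref{th:matchings}.
In (i) and (ii), we may assume that $p,r\ge2$, by Theorem~\ref{th:known}(c).

We use the classical quadratic form of a graph (see, e.g.,~\cite{Seven}).
For a graph $X$, let $U(X)$ be the space over $\F_2$ with basis $V(X)$, and set
\[Q\Bigl(\sum_{v\in S}v\Bigr)=|S|+|E(X[S])| \pmod 2.\]
The Gram matrix of the polar form $\beta$ is the adjacency matrix of $X$.
It is non-singular if $X$ is a tree with a perfect matching.

We will choose such a tree $X\supseteq H$ and a plane $W=\{0,e_1,e_2,e_3\}$ with $\beta(e_i,e_j)=1$ for $i\ne j$.
The plane is either \emph{hyperbolic}, with $Q(e_1)=Q(e_2)=0$ and $Q(e_3)=1$, or \emph{elliptic}, with $Q(e_i)=1$ for all $i$.
Let $V$ be the orthogonal sum of $U(X)$ and $W$.
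The vertices of $G$ are the vectors $x\in V$ with $Q(x)=1$, and $x,y$ are adjacent when $\beta(x,y)=1$.

An embedding of $H$ in $G$ induces a linear map $U(H)\to V$ preserving $Q$.
Its kernel consists of vectors in the radical of $U(H)$ on which $Q$ vanishes.
In each case below this map is injective.
By Witt's theorem, it then suffices to find a non-closable extension of the standard copy.

\medskip\noindent\textbf{Cases (i) and (iv).}
Let $W$ be hyperbolic.
Except in case (iv) with $r=1$, the tree $H$ has a perfect matching. We take $X=H$, and then $Z=\{e_3\}$.

If $r=1$, take $X=F(p,q,2)$.
The radical of $U(H)$ is spanned by $z=b_{p+q}+a_{p+q+1}$.
No embedding sends $z$ to $0$, since distinct vertices have distinct images.
Here $Z=\{e_3,e_3+z\}$.

Define $x,y\in U(H)$ by
\[
x=\begin{cases}a_2+a_4+\dots+a_{p+r}&\text{if }q=0,\\ a_2+a_4+\dots+a_p+b_{p+1}&\text{if }q\ge1,\end{cases}
\qquad
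y=\begin{cases}a_{p+1}+a_{p+3}+\dots+a_{p+r}&\text{if $p$ is odd},\\ a_1+a_3+\dots+a_{p-1}&\text{if $p$ is even.}\end{cases}
\]
Among the vertices of $H$, the vector $x$ is non-orthogonal only to $s$, and $y$ only to $t$.
Each of the two is a sum of pairwise non-adjacent vertices, so $Q$ is the parity of the number of summands.

If $p$ is odd, then $\beta(x,y)=0$, and each of $x,y$ has at least two summands.
Choose $s'\in\{x,x+e_3\}$ and $t'\in\{y,y+e_3\}$ with $Q(s')=Q(t')=1$.
These are non-adjacent pendants with no neighbor in $Z$.

If $p$ is even, then $\beta(x,y)=1$.
The numbers of summands differ by $r/2$ in case (i) and by $1$ in case (iv), so $Q(x)\ne Q(y)$.
Add $e_3$ to whichever of $x,y$ has $Q=0$, and add $e_1$ to the other.
The two resulting vertices are pendants, and they are non-adjacent because $\beta(e_3,e_1)=1$.
The one that received $e_3$ has no neighbor in $Z$, so it is trapped.

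\medskip\noindent\textbf{Case (ii).}
Put $n=p+r$. Let $X$ be the path $(a_0,a_1,\dots,a_n)$, and let $W$ be elliptic.
The radical of $U(H)$ is spanned by $z=a_1+a_3+\dots+a_n$.
Since $n\equiv1\pmod4$, we have $Q(z)=1$, which gives injectivity.

The orthogonal complement of $U(H)$ is spanned by $z$ and $W$.
So $Z$ consists of the isolated vertex $z$ and the triangle $e_1e_2e_3$.
Put $y=a_{p+1}+a_{p+3}+\dots+a_n$, which has at least two summands.
Take $s'=a_0$, and choose $t'\in\{y,y+e_1\}$ with $Q(t')=1$.
These are non-adjacent pendants.
The only neighbor of $s'$ in $Z$ is $z$, and $z$ is not adjacent to $t'$.
So the extension is not closable.\qed

\section{Open questions}\label{sec:open}

Paths rooted at their endpoints are still the only connected two-rooted graphs known to be inherent.
We have not been able to decide the following.

\begin{question}
Is any other graph in the list of Theorem~\ref{th:main} inherent?
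\end{question}

The smallest undecided paths are $T_3(1,0)$, which is conjectured in~\cite{GKMV} to be inherent, $T_3(2,0)$, and $T_1(2,0,4)$.
The hosts of Section~\ref{sec:geometry} depend only on congruences modulo $12$, and none of them applies to a path $T_1(p,0,r)$ with $12\mid r$.

An intermediate step would be to extend Proposition~\ref{prop:ring} to the remaining combs and to tapering lobsters.

\begin{question}
Is the number of branch vertices of a connected inherent two-rooted graph bounded by an absolute constant?
\end{question}

\end{document}
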